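\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The modified linear sieve]{A short proof of the modified linear sieve\\ of level $x^{10/17}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lichtman's theorem that a slight modification of the linear sieve equidistributes the primes up to $x$ to moduli as large as $x^{10/17-\eps}$. As in the original, the analytic input is an estimate of Maynard. One greedy procedure factors all the moduli, and the loss in the main term is bounded by hand, by integrating over two simplices. Iwaniec's well-factorable construction is not needed. The loss factor improves from $1.000081$ to $1.00005$.
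\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a finite set of positive integers, and let $S(\cA,z)$ count its elements with no prime factor below $z$. Suppose that $g(d)|\cA|+r_{\cA}(d)$ of its elements are divisible by $d$, where $g$ is multiplicative and $g(p)$ is about $1/p$ on average (see \S\ref{sec:setup}). The upper bound weights $\lambda^+$ of the linear sieve of level $D=z^s$ give
\[
S(\cA,z)\le |\cA|\prod_{p<z}\big(1-g(p)\big)\big(F(s)+o(1)\big)+\sum_{d\mid P(z)}\lambda^+(d)\,r_{\cA}(d),
\]
where $F(s)=2e^\gamma/s$ for $1\le s\le3$. One therefore wants the largest $D$ for which the last sum is negligible. When $\cA$ is a set of shifted primes, the Bombieri--Vinogradov theorem allows $D=x^{\frac12-\eps}$. With Iwaniec's well-factorable variant of the weights \cite{Iw}, Bombieri, Friedlander, and Iwaniec \cite{BFI} reached $x^{\frac47-\eps}$, and Maynard \cite{May} reached $x^{\frac7{12}-\eps}$. Lichtman \cite[Theorem 1.1]{Li} then altered the weights so as to reach $x^{\frac{10}{17}-\eps}$, while enlarging the main term by a factor of at most $1.000081$ for $1\le s\le 3$.

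The purpose of this article is to give a simpler proof of Lichtman's theorem. We obtain it with a slightly better constant.

\begin{theorem}\label{thm:main}
Let $0<\eps<\frac{10}{17}$ and $D=x^{\frac{10}{17}-\eps}$. There are weights $\lambda^*(d)\in\{-1,0,1\}$, supported on $d\le D$, with the following properties.

\textnormal{(1)} For fixed $a\in\Z$ and $A>0$,
\begin{equation}\label{eq:equi}
\sum_{\substack{d\le D\\(d,a)=1}}\lambda^*(d)\Big(\pi(x;d,a)-\frac{\pi(x)}{\varphi(d)}\Big)\ll_{a,A,\eps}\frac{x}{(\log x)^A}.
\end{equation}

\textnormal{(2)} If $g$ satisfies \eqref{eq:dim}, then for $s\ge1$ and $z=D^{1/s}$,
\begin{equation}\label{eq:sieve}
S(\cA,z)\le |\cA|\prod_{p<z}\big(1-g(p)\big)\big(F^*(s)+o(1)\big)+\sum_{d\mid P(z)}\lambda^*(d)\,r_{\cA}(d),
\end{equation}
with $F^*(s)=1.00005\,F(s)$.
\end{theorem}

Theorem \ref{thm:tech} below covers the intermediate levels $x^{\frac7{12}+\eta-\eps}$ as well, and recovers Lichtman's estimate $F^*(s)=F(s)+O(\eta^5)$ for them.

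\subsection{Relation to earlier work}

The proof in \cite{Li} has three parts. The moduli are factored by means of three lemmas and a tree of cases, outside three exceptional families. The loss in the main term is evaluated by computer. Finally, Iwaniec's construction, with the fundamental lemma and its boundary estimates, is redone for the new support.

Stronger results have since been obtained from stronger bounds for sums of Kloosterman sums \cite{Li2,Pa}. In particular, Pascadi \cite[Theorem 1.3]{Pa} reaches level $x^{\frac35-\eps}$ for Iwaniec's upper bound weights, with no loss in the main term. That proof requires new large sieve inequalities for exceptional Maass forms, in addition to Iwaniec's construction and an involved combinatorial analysis of the support. We use nothing from \cite{Li2,Pa}. Our inputs are Maynard's estimate and the classical linear sieve, which are also the inputs of \cite{Li}. The twin prime bound in \cite{Li} comes from a separate argument with Iwaniec's weights, and we do not revisit it.

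\subsection{Outline of the proof}

For each $N$ up to about $x^{1/3}$, Maynard's estimate asks for a factorization $d=d_1d_2d_3$ obeying four inequalities. We run through the primes of $d$ in decreasing order. Each goes into $d_1$ if this keeps $d_1\le N$, otherwise into $d_3$ if this keeps $d_3\le x/(DN)$, and otherwise into $d_2$. Greedy factorization goes back to Iwaniec, and these two capacities appear in \cite[\S9]{May} and \cite[\S3]{Li}. The difference here is that we impose no limit on $d_2$, and do not try to steer it into a prescribed interval. Maynard's inequalities then reduce essentially to
\[
d\cdot d_2\le x^2/D^2 .
\]
So if $d_2$ exceeds $x^2/D^3$ by some factor, it is enough to lower the level of the sieve by the same factor.

The last prime placed in $d_2$ controls the size of $d_2$, and an excess is possible only if this is the fourth or the sixth prime of $d$. The idea of lowering the level for exceptional products of four or six primes is Lichtman's. We lower it by a variable amount, so that the loss is bounded by the integrals of two linear functions over simplices.

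To pass from factorizations of integers to convolutions of sequences, we cut each modulus into boundedly many blocks and separate these by Fourier inversion. Both devices are standard; see \cite[\S7]{FM} for the blocks and \cite[Chapter 13]{IK} for the separation. This step leaves the weights unchanged, so the main term is computed only once.

\section*{Notation}

The letter $p$ denotes a prime. We write $\omega(n)$ for the number of prime factors of $n$, and $P^-(n)$, $P^+(n)$ for the least and greatest of them. An expression $d=p_1\cdots p_r$ always means that $p_1>\cdots>p_r$. A sequence is $1$-bounded if its terms are complex numbers of modulus at most $1$, and $*$ is Dirichlet convolution. Throughout, $x$ is large in terms of the fixed parameters.

\section{Technical setup and inputs}

\subsection{Factorable weights}

We call a triple $Q_1,Q_2,Q_3\ge1$ \emph{admissible for $N$} if
\begin{equation}\label{eq:system}
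\begin{aligned}
Q_1&\le Nx^{-\delta}, &\qquad N^2Q_1Q_2^4Q_3^3&\le x^{2-\delta},\\
N^2Q_2Q_3^2&\le x^{1-\delta}, & NQ_1Q_2^5Q_3^2&\le x^{2-\delta}.
\end{aligned}
\end{equation}
The following name is borrowed from \cite{Li}, though we do not prescribe the product $Q_1Q_2Q_3$.

\begin{definition}
A $1$-bounded sequence $\lambda$ is \textbf{programmably factorable} (relative to $x,\delta$) if for every $N\in[x^{2\delta},x^{\frac13+\delta}]$ we can write $\lambda=\gamma_1*\gamma_2*\gamma_3$, where $\gamma_i$ is $1$-bounded and supported on $[1,Q_i]$, and $(Q_1,Q_2,Q_3)$ is admissible for $N$.
\end{definition}

\begin{theorem}[Maynard \cite{May}]\label{thm:May}
Fix $a\in\Z$, $A>0$ and $0<\delta<10^{-5}$. Uniformly for programmably factorable $\lambda$ supported on $[1,x^{\frac{10}{17}}]$,
\[
\sum_{(d,a)=1}\lambda(d)\Big(\pi(x;d,a)-\frac{\pi(x)}{\varphi(d)}\Big)\ll_{a,A,\delta}\frac{x}{(\log x)^A}.
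\]
\end{theorem}

\begin{remark}
This is the form in which Maynard applies his estimates in \cite[\S9]{May}; compare \cite[Theorem 2.5]{Li}. In detail, Heath-Brown's identity is used as in \cite[\S5]{May}. Terms with a variable of size $N\in[x^{2\delta},x^{\frac13+\delta}]$ are bounded by \cite[Proposition 8.3]{May}, whose size conditions follow from \eqref{eq:system} for all dyadic pieces of $\gamma_1,\gamma_2,\gamma_3$. The other terms have one or two long smooth variables, and are bounded by \cite[Lemma 5.4 and Proposition 5.2]{May}, which need no factorization of the moduli.
\end{remark}

\subsection{The linear sieve}\label{sec:setup}

Let $\mathcal P$ be the set of sifting primes, and let $g$ be multiplicative with $0\le g(p)<1$ and $g(p)=0$ for $p\notin\mathcal P$. Let $P(z)$ be the product of the primes $p<z$ in $\mathcal P$, so that $S(\cA,z)$ counts the $n\in\cA$ coprime to $P(z)$. Put $V(z)=\prod_{p<z}(1-g(p))$. As in \cite{Li}, we assume the two-sided condition
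\begin{equation}\label{eq:dim}
\frac{V(w)}{V(z)}=\frac{\log z}{\log w}\Big(1+O\Big(\frac1{\log w}\Big)\Big)\qquad(2\le w\le z).
\end{equation}
This forces $g(p)\to0$. Taking logarithms, we get for fixed $0<\alpha<\beta$ that
\begin{equation}\label{eq:mertens}
\sum_{Y^\alpha\le p<Y^\beta}g(p)\longrightarrow\int_\alpha^\beta\frac{dt}{t}\qquad(Y\to\infty).
\end{equation}

The functions $F,f$ of the linear sieve are the continuous solutions of $(sF(s))'=f(s-1)$ for $s>3$ and $(sf(s))'=F(s-1)$ for $s>2$, with $sF(s)=2e^\gamma$ for $s\le3$ and $f(s)=0$ for $s\le2$. In particular $sF(s)\ge2e^\gamma$. The support and main term of the upper bound sieve are
\begin{gather*}
\cD^+(Y)=\{p_1\cdots p_r:\ p_1\cdots p_{l-1}p_l^3\le Y\text{ for all odd }l\le r\},\\
V^+(Y,w)=\sum_{d\mid P(w),\ d\in\cD^+(Y)}\mu(d)g(d).
\end{gather*}
For $Y\ge1$ we have $1\in\cD^+(Y)\subset[1,Y]$.

\begin{lemma}[Linear sieve]\label{lem:linear}
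Assume \eqref{eq:dim}. As $Y\to\infty$, uniformly in $w$,
\begin{align}
V^+(Y,w)&\le V(w)\Big(F\big(\tfrac{\log Y}{\log w}\big)+o(1)\Big) &&(2\le w\le Y),\label{eq:JR}\\
V^+(Y,w)&=\big(2e^\gamma+o(1)\big)V(Y) &&(w>Y^{1/3}).\label{eq:exact}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{eq:JR} is classical \cite[Theorem 11.12 and \S12.1]{FI}. For $w>Y^{1/3}$ we have $V^+(Y,w)=V^+(Y,Y)$, so only the lower bound in \eqref{eq:exact} remains. Recall from \cite[Chapter 11]{FI} the expansions
\[
V^+(Y,Y)=V(Y)+\sum_{n\text{ odd}}\ \sum_{p_1,\dots,p_n}g(p_1\cdots p_n)V(p_n),\qquad
F(1)=1+\sum_{n\text{ odd}}\int\frac{dt_1\cdots dt_n}{t_1\cdots t_{n-1}t_n^2}.
\]
The inner sum is over $p_n<\cdots<p_1<Y$ for which the condition defining $\cD^+(Y)$ first fails at $l=n$, and the integral is over the corresponding region for $t_i=\log p_i/\log Y$. There $t_n\ge3^{-n}$, so by \eqref{eq:dim} and \eqref{eq:mertens} the $n$th sum, divided by $V(Y)$, tends to the $n$th integral. All terms are nonnegative, so $\liminf V^+(Y,Y)/V(Y)\ge F(1)=2e^\gamma$.
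\end{proof}

We shall prove the following result, whose case $\theta=\frac{10}{17}$ is Theorem \ref{thm:main}.

\begin{theorem}\label{thm:tech}
Let $\frac7{12}\le\theta\le\frac{10}{17}$, $0<\eps<\theta$ and $D=x^{\theta-\eps}$. Put $\rho=12-7/\theta\in[0,\frac1{10}]$. There are weights $\lambda^*(d)\in\{-1,0,1\}$, supported on $d\le D$, which satisfy \eqref{eq:equi} and, under \eqref{eq:dim}, satisfy \eqref{eq:sieve} for all $s\ge1$ with
\[
F^*(s)=(1+5\rho^5)F(s).
\]
\end{theorem}

If $\theta=\frac7{12}+\eta$ then $\rho=12\eta/\theta$, so $F^*(s)=F(s)+O(\eta^5)$.

\section{Factorization of the support}

For the rest of the article we set
\[
X=D^{1/7},\qquad \delta=10^{-5}\eps .
\]
Thus $X^{12-\rho}=x^{1-\eps/\theta}$, and $X^{5-\rho}$ plays the role of $x/D$. Given $d=p_1\cdots p_r$, write $p_i=X^{t_i}$ and $T_l=t_1+\cdots+t_l$. Then $d\in\cD^+(D)$ means that
\begin{equation}\label{eq:odd}
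T_l+2t_l\le7\qquad\text{for all odd }l.
\end{equation}
Since the $t_i$ decrease, this implies
\begin{equation}\label{eq:all}
t_l\le\tfrac73\quad\text{and}\quad T_l+t_l\le7\qquad\text{for all }l.
\end{equation}

For $j\in\{4,6\}$, let $\Omega_j$ be the set of real vectors $t_1>\cdots>t_j>0$ satisfying \eqref{eq:odd} and
\begin{align*}
\Delta&:=t_2+t_4-3+2\rho>0,\qquad t_2+t_3+2t_4>5-\rho &&\text{if }j=4,\\
\Delta&:=T_6+2t_6-8+3\rho>0 &&\text{if }j=6.
\end{align*}
We call $m=p_1\cdots p_j$ \emph{exceptional} if $(t_1,\dots,t_j)\in\Omega_j$, and we then put $D_m=DX^{-\Delta}/m$.

\begin{lemma}\label{lem:omega}
On $\Omega_j$ we have
\[
\Delta\le3\rho,\qquad \Delta+\tfrac7{10}\le t_j\le7-T_j<3t_j.
\]
Moreover, $p_1\cdots p_4$ and $p_1\cdots p_6$ cannot both be exceptional.
\end{lemma}

\begin{proof}
The bound $t_j\le7-T_j$ is \eqref{eq:all}. On $\Omega_6$ it gives $t_6\le1$ and $\Delta\le t_6-1+3\rho$, while $\Delta>0$ gives $T_6+2t_6>7$. This settles $j=6$.

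On $\Omega_4$ we have $t_2<t_1\le7-(t_2+t_3+2t_4)<2+\rho$. Hence $t_4-\Delta=3-2\rho-t_2>\frac7{10}$. Also $3(t_2+t_4)\le t_2+(T_3+2t_3)<9+\rho$, so $\Delta<\frac73\rho$. Finally $T_4\ge2(t_2+t_4)>\frac{28}5$, so $T_4+3t>7$ for every $t\ge\frac7{10}$. Taking $t=t_4$ gives $7-T_4<3t_4$. If $p_1\cdots p_6$ were also exceptional, taking $t=t_5$ would contradict \eqref{eq:odd}.
\end{proof}

\begin{definition}\label{def:weights}
Let $\cD^*$ be the set of $d=p_1\cdots p_r\in\cD^+(D)$ such that, if some initial product $m=p_1\cdots p_j$ is exceptional, then $d/m\in\cD^+(D_m)$. Put $\lambda^*(d)=\mu(d)\1_{d\in\cD^*}$.
\end{definition}

Let $\Delta(d)$ be the value of $\Delta$ at this $m$, or $0$ if there is no such $m$. Lemma \ref{lem:omega} shows that $m$ is unique and that $D_m\ge X^{7/10}>1$. Therefore
\begin{equation}\label{eq:size}
d\le X^{7-\Delta(d)}\qquad(d\in\cD^*).
\end{equation}

\begin{proposition}\label{prop:greedy}
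Let $d\in\cD^+(D)$ and $0\le\nu\le4$. There is a factorization $d=d_1d_2d_3$, with $d_i=X^{u_i}$, such that
\[
u_1\le\nu,\qquad \nu+u_3\le5-\rho,\qquad \nu+u_2+u_3\le7,\qquad u_2\le3-2\rho+\Delta(d).
\]
\end{proposition}

\begin{proof}
Write $d=p_1\cdots p_r$. If $r\ge4$ and
\begin{equation}\label{eq:seed}
t_2+t_3+2t_4\le5-\rho,
\end{equation}
place $p_1$ in $d_2$ at the outset. Take the unplaced primes in decreasing order. Put each into $d_1$ if this keeps $u_1\le\nu$, otherwise into $d_3$ if this keeps $u_3\le5-\rho-\nu$, and otherwise into $d_2$. The first two inequalities hold by construction.

For the third we may assume $d_2d_3>1$. Let $p_k$ be the least prime of $d_2d_3$. If it was placed at the outset, then $\nu+u_2+u_3=\nu+t_1<7$. Otherwise it did not fit into $d_1$, whose exponent at that time was $T_k-u_2-u_3$. So $\nu+u_2+u_3<T_k+t_k\le7$.

For the fourth we may assume $u_2>3-2\rho$. Then $d_2$ is composite, by \eqref{eq:all}. Its least prime $p_l$ fitted into neither $d_1$ nor $d_3$, whose exponents at that time had sum $T_l-u_2$. Hence
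\begin{equation}\label{eq:key}
(T_l-u_2)+2t_l>5-\rho.
\end{equation}
In particular $T_l+2t_l>8-3\rho\ge7+\frac7{10}$. So $l$ is even by \eqref{eq:odd}, and $t_l>\frac7{10}$ by \eqref{eq:all}.

If $l=2$, then $u_2=T_2$, and \eqref{eq:key} contradicts $2t_2\le\frac{14}3$.

If $l=4$, then \eqref{eq:seed} fails, since otherwise $T_4-u_2\le t_2+t_3$, against \eqref{eq:key}. As $2t_1<5-\rho$, the prime $p_1$ went into $d_1$ or $d_3$. By \eqref{eq:key} so did $p_2$ or $p_3$, because $t_1+2t_4\le\frac12(t_1+T_3+2t_3)\le\frac{14}3$. Hence $3-2\rho<u_2\le t_2+t_4$. So $p_1\cdots p_4$ is exceptional, and $u_2\le3-2\rho+\Delta(d)$.

If $l=6$, then \eqref{eq:key} reads $u_2-(3-2\rho)<T_6+2t_6-8+3\rho$. So $p_1\cdots p_6$ is exceptional, and the same bound holds.

If $l\ge8$, then \eqref{eq:key} and \eqref{eq:all} give $u_2-t_l<2+\rho<3t_l$. So $d_2$ has at most three primes, and $T_l+t_l\ge u_2+6t_l>\frac{14}5+\frac{21}5=7$, contradicting \eqref{eq:all}.
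\end{proof}

\begin{corollary}\label{cor:admissible}
Let $d\in\cD^*$ and $N\in[x^{2\delta},x^{\frac13+\delta}]$. There is a factorization $d=d_1d_2d_3$ such that $(d_1x^\delta,d_2x^\delta,d_3x^\delta)$ is admissible for $N$.
\end{corollary}

\begin{proof}
Write $N=x^{n+2\delta}$, so that $0\le n\le\frac13$, and apply Proposition \ref{prop:greedy} with $\nu=(12-\rho)n$. Put $\sigma=\nu+u_2+u_3$ and $\tau=u_1+2u_2+u_3$. Then $\sigma\le7$, and $\tau\le10-2\rho$ by \eqref{eq:size}. Also $u_2\le3+\rho<\frac72$ by Lemma \ref{lem:omega}. Hence
\begin{align*}
2\nu+u_2+2u_3&=\sigma+(\nu+u_3)\le12-\rho,\\
2\nu+u_1+4u_2+3u_3&=2\sigma+\tau\le2(12-\rho),\\
\nu+u_1+5u_2+2u_3&=\sigma+\tau+2u_2\le2(12-\rho).
\end{align*}
Let $\kappa=\eps/\theta$, so that $X^{12-\rho}=x^{1-\kappa}$ and $N=X^\nu x^{2\delta+\kappa n}$. Then $d_1x^\delta\le Nx^{-\delta}$. Replacing $X^\nu$ by $N$ and $d_i$ by $d_ix^\delta$ multiplies each of the other three monomials in \eqref{eq:system} by at most $x^{12\delta+2\kappa/3}\le x^{\kappa-\delta}$. This gives \eqref{eq:system}.
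\end{proof}

\section{The modified sieve bound}

In this section we prove \eqref{eq:sieve}. We first check that $\lambda^*$ is an upper bound sieve.

\begin{lemma}\label{lem:upper}
For squarefree $n$ we have $\sum_{d\mid n}\lambda^*(d)\ge\1_{n=1}$.
\end{lemma}

\begin{proof}
We have $\lambda^*(1)=1$. For $n>1$, let $q=P^-(n)$ and pair each $d\mid n/q$ with $dq$. Every condition defining $\cD^*$ belongs to an odd index $l$ and involves only $p_1,\dots,p_l$. Thus $dq\in\cD^*$ implies $d\in\cD^*$, and the converse holds when $\mu(d)=-1$. So $\lambda^*(d)+\lambda^*(dq)\ge0$.
\end{proof}

\begin{remark}
It matters that the lower level is imposed only at indices beyond $j$. The support printed in \cite[\S3]{Li} imposes the level $x^{7/12}$ at the earlier indices too. Read literally, at $\theta=\frac{10}{17}$ and for small $\eps$, it omits a product of four primes with exponents $t_i$ near $(2.03,2.02,0.98,0.97)$ but keeps all its proper divisors, and the sum in Lemma \ref{lem:upper} is then $-1$. Definition \ref{def:weights} avoids this.
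\end{remark}

By Lemma \ref{lem:upper},
\begin{equation}\label{eq:SV}
S(\cA,z)\le|\cA|\,V^*+\sum_{d\mid P(z)}\lambda^*(d)\,r_{\cA}(d),\qquad V^*:=\sum_{d\mid P(z)}\lambda^*(d)g(d).
\end{equation}

\begin{proposition}\label{prop:mainterm}
For $s\ge1$ and $z=D^{1/s}$ we have
\[
V^*\le V(z)\Big(F(s)+\frac{2e^\gamma}{s}(J_4+J_6)+o(1)\Big),\qquad
J_j:=10\int_{\Omega_j}\frac{\Delta\,dt_1\cdots dt_j}{t_1\cdots t_{j-1}t_j^2}.
\]
\end{proposition}

\begin{proof}
The sums $V^*$ and $V^+(D,z)$ differ only in those $d$ which begin with an exceptional $m=p_1\cdots p_j$. Since $j$ is even,
\[
V^*=V^+(D,z)+\sum_{\substack{m\mid P(z)\\ m\text{ exceptional}}}g(m)\Big(V^+(D_m,p_j)-V^+(D/m,p_j)\Big).
\]
We bound the first term by \eqref{eq:JR}. By Lemma \ref{lem:omega} the sum is empty unless $s\le10$, and $X^{7/10}\le D_m\le D/m<p_j^3$. So \eqref{eq:exact} and \eqref{eq:dim} show that the difference in brackets is
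\[
V(z)\,\frac{2e^\gamma}{s}\Big(\frac{7}{7-T_j-\Delta}-\frac{7}{7-T_j}+o(1)\Big)\le V(z)\,\frac{2e^\gamma}{s}\Big(\frac{10\Delta}{t_j}+o(1)\Big),
\]
uniformly in $m$. Here we used $7-T_j-\Delta\ge\frac7{10}$ and $7-T_j\ge t_j$. We now drop the condition $m\mid P(z)$, by positivity. As $\Omega_j$ is a polytope in $[\frac7{10},\frac73]^j$, \eqref{eq:mertens} shows that $\sum_mg(m)=O(1)$ and that $\sum_m 10\,g(m)\Delta/t_j\to J_4+J_6$.
\end{proof}

\subsection{Computation of the loss}

\begin{proposition}\label{prop:loss}
We have $J_4+J_6\le5\rho^5$.
\end{proposition}

\begin{proof}
We take as coordinates the slacks in the inequalities defining $\Omega_j$, and use
\begin{equation}\label{eq:simplex}
\int_{[0,\infty)^j}\max(c-a_1y_1-\cdots-a_jy_j,\,0)\,dy=\frac{c^{j+1}}{(j+1)!\,a_1\cdots a_j}\qquad(c\ge0,\ a_i>0).
\end{equation}

On $\Omega_4$ the quantities
\[
y_1=t_1-t_2,\quad y_2=t_3-t_4,\quad y_3=7-t_1-t_2-3t_3,\quad y_4=t_2+t_3+2t_4-5+\rho
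\]
are nonnegative, and $dy=3\,dt$. Solving, we find
\begin{align*}
t_2&=2+\rho-y_1-2y_2-y_3-y_4,\\
3t_4&=3-2\rho+y_1+y_2+y_3+2y_4,\\
3\Delta&=7\rho-2y_1-5y_2-2y_3-y_4.
\end{align*}
Put $b=\frac{14}{15}$. Then $t_2>t_4\ge b$ and $t_2+t_4\ge3b$, so $t_2t_4\ge b(t_2+t_4)-b^2\ge2b^2$. Therefore $t_1t_2t_3t_4^2\ge(t_2t_4)^2t_4\ge4b^5>2.8$, and \eqref{eq:simplex} gives
\[
J_4\le\frac{10}{2.8}\cdot\frac1{3^2}\cdot\frac{(7\rho)^5}{5!\cdot20}=\frac{2401}{864}\,\rho^5\le2.8\,\rho^5.
\]

On $\Omega_6$ take $y_i=t_i-t_{i+1}$ for $i\le5$, and $y_6=7-T_4-3t_5$. These are nonnegative, $dy=7\,dt$, and
\begin{align*}
7t_5&=7-y_1-2y_2-3y_3-4y_4-y_6,\\
7\Delta&=21\rho-y_1-2y_2-3y_3-4y_4-21y_5-8y_6.
\end{align*}
Since every $t_i\ge\frac7{10}$ and $\rho\le\frac1{10}$, we obtain
\[
J_6\le10\Big(\frac{10}7\Big)^7\cdot\frac1{7^2}\cdot\frac{(21\rho)^7}{7!\cdot4032}=\frac{10\,(30\rho)^7}{995742720}\le220\,\rho^7\le2.2\,\rho^5.\qedhere
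\]
\end{proof}

As $2e^\gamma/s\le F(s)$, the two propositions and \eqref{eq:SV} give \eqref{eq:sieve} with $F^*=(1+5\rho^5)F$.

\section{Factorable remainder, by separation of variables}

It remains to prove \eqref{eq:equi}. Put $E(d)=\1_{(d,a)=1}\big(\pi(x;d,a)-\pi(x)/\varphi(d)\big)$, so that $E(1)=0$ and $E(d)\ll x/\varphi(d)$ for $d\le x$. The moduli with more than $R=(A+3)\log\log x$ prime factors contribute
\[
\ll xe^{-R}\prod_{p\le x}\Big(1+\frac{e}{p-1}\Big)\ll\frac{x}{(\log x)^A},
\]
and we discard them.

Let $L_i=1$ for $i\le6$, and $L_i=x^{\delta/3}$ for $i>6$. Given a squarefree $1<d\le x$, read its primes in decreasing order and cut them into \emph{blocks}, $d=b_1\cdots b_k$, ending $b_i$ as soon as it exceeds $L_i$ or the primes run out. Then $k\le7+3/\delta$, we have $b_i=p_i$ for $i\le\min(6,k)$, and every composite block is at most $x^{2\delta/3}$. The \emph{shape} of $d$ is the list of pairs $(\lfloor\log_2b_i\rfloor,\omega(b_i))$, $i\le k$.

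There are $(\log x)^{O_\delta(1)}$ shapes. So it suffices to fix the shape of some $d^\circ\in\cD^*$ with $r=\omega(d^\circ)\le R$, and to show that the $d$ of this shape contribute $\ll x(\log x)^{-B}$ for every fixed $B$, uniformly in the shape.

Let $\cB_i$ be the set of squarefree $b$ which have the $i$th prescribed pair, and satisfy $b/P^-(b)\le L_i$ and, if $i<k$, also $b>L_i$. The $d$ of our shape correspond bijectively to the tuples in $\cB=\cB_1\times\cdots\times\cB_k$ with
\begin{equation}\label{eq:order}
P^+(b_{i+1})+1\le P^-(b_i)\qquad(1\le i<k).
\end{equation}
Every tuple in $\cB$ has product at most $2^kd^\circ\le x^{10/17}$. The contribution of our shape is
\begin{equation}\label{eq:shape}
(-1)^r\sum_{(b_1,\dots,b_k)\in\cB}\chi(b_1,\dots,b_k)\,E(b_1\cdots b_k),
\end{equation}
where $\chi$ is the indicator that \eqref{eq:order} holds and $b_1\cdots b_k\in\cD^*$.

\begin{lemma}\label{lem:conv}
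If $f_i$ is $1$-bounded and supported on $\cB_i$ for each $i\le k$, then $k^{-3r}f_1*\cdots*f_k$ is programmably factorable.
\end{lemma}

\begin{proof}
Given $N$, factor $d^\circ=d_1d_2d_3$ by Corollary \ref{cor:admissible}. We sort the blocks of $d^\circ$ into three groups. A prime block goes to the group $h$ for which it divides $d_h$. Then each composite block in turn goes to a group $h$ whose current product is less than $d_h$. Such a group exists, because the blocks placed so far have product less than $d^\circ$. At the end, group $h$ has product at most $d_hx^{2\delta/3}$.

The convolution of the $f_i$ belonging to group $h$ is therefore supported on integers up to $2^kd_hx^{2\delta/3}\le d_hx^\delta$. These integers have at most $r$ prime factors with multiplicity, so the convolution is bounded by $k^r$. The same bound holds for $f_1*\cdots*f_k$. Dividing the three convolutions by $k^r$ gives $\gamma_1,\gamma_2,\gamma_3$.
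\end{proof}

Call a function on $\cB$ \emph{separable} if it is an integral of products $f_1(b_1)\cdots f_k(b_k)$ of $1$-bounded functions, against a complex measure of total variation $(\log x)^{O_\delta(1)}$. Sums and products of $O_\delta(1)$ separable functions are separable.

\begin{lemma}\label{lem:sep}
The function $\chi$ is separable.
\end{lemma}

\begin{proof}
For each block $b_i$ containing a prime $p_l$ of odd index, let $M_i$ be the maximum of $p_1\cdots p_{l-1}p_l^3$ over those $l$. The shape determines the indices of the primes in each block, so $M_i=b_1\cdots b_{i-1}w_i(b_i)$ for an integer-valued function $w_i(b)\le b^3$. We use this formula to define $M_i$ on all of $\cB$. By Definition \ref{def:weights}, $\chi$ is a Boolean combination of the $O_\delta(1)$ inequalities \eqref{eq:order} and
\begin{gather*}
b_2b_4\le X^{3-2\rho},\qquad b_2b_3b_4^2\le X^{5-\rho},\qquad b_1\cdots b_5b_6^3\le X^{8-3\rho},\\
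M_i\le X^7,\qquad b_2b_4M_i\le X^{10-2\rho},\qquad b_1\cdots b_5b_6^3M_i\le X^{15-3\rho},
\end{gather*}
omitting any that involve a missing block. So it suffices to treat one such inequality. After rounding its right side down, it has the form $u\le v$, where $u$ and $v$ are positive integers at most $H=x^6$, and each is a product of positive functions of the individual $b_i$.

Let $\psi$ be the continuous function which is $1$ on $[-\log H,0]$, vanishes at distance at least $1/H$ from this interval, and is linear in between. Since $u>v$ implies $\log(u/v)>1/H$,
\[
\1_{u\le v}=\psi\big(\log(u/v)\big)=\int_\R\widehat\psi(\xi)\,(u/v)^{2\pi i\xi}\,d\xi .
\]
Here $(u/v)^{2\pi i\xi}$ is a product of $1$-bounded functions of the individual blocks. Finally $\widehat\psi(\xi)\ll\min(\log H,|\xi|^{-1},H\xi^{-2})$, so $\int|\widehat\psi|\ll\log x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
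The bound \eqref{eq:sieve} was proved in the previous section. By Lemma \ref{lem:sep}, the sum \eqref{eq:shape} is
\[
\ll(\log x)^{O_\delta(1)}\sup_{f_1,\dots,f_k}\Big|\sum_d(f_1*\cdots*f_k)(d)\,E(d)\Big|,
\]
where $f_i$ runs over $1$-bounded functions supported on $\cB_i$. By Lemma \ref{lem:conv} and Theorem \ref{thm:May}, the supremum is $\ll_{a,C,\delta}k^{3R}x(\log x)^{-C}$ for every $C>0$. Since $k^{3R}=(\log x)^{O_{A,\delta}(1)}$, taking $C$ large gives the required bound for \eqref{eq:shape}, and hence \eqref{eq:equi}.
\end{proof}

\begin{remark}
Multiplying each $f_i(b)$ by $\1_{b\mid P(z)}$ shows that \eqref{eq:equi} also holds with the restriction $d\mid P(z)$ that appears in \eqref{eq:sieve}, uniformly in $z$.
\end{remark}

\end{document}
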